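\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Proof of hyperuniformity for critical absorbing states on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorbing states of the Oslo model, a member of the conserved directed percolation class, are studied on hierarchical lattices of dimension $2\le d<4$. We prove that the critical state is hyperuniform: the number variance in a box is of smaller order than its volume, uniformly in the system size. The result holds for every branching number and uses no expansion parameter. For $d=2$ we prove the same for the absorbing states reached from Poisson initial conditions, on all large lengths well below $(\rho_c-\rho)^{-1}$. The proof does not give the exponent, and does not cover Euclidean lattices.
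\end{abstract}

\maketitle

In a conserved system with absorbing states, particles move only while they violate some local condition. Hexner and Levine \cite{HL} discovered numerically that at the critical density such dynamics turn a random configuration into a hyperuniform one \cite{TS}. The variance $\sigma^2(\ell)$ of the density in a volume $\ell^d$ decays as $\ell^{-\lambda}$, with $\lambda\simeq2.45$ for $d=2$ and $\lambda\simeq3.24$ for $d=3$.

The effect has since been measured accurately in the Oslo model \cite{GDM} and computed by renormalization group methods \cite{Wiese,MPC}. The mapping to interface depinning \cite{LDW} gives $\lambda=4-2\zeta$, with $\zeta$ the roughness exponent \cite{Wiese}. It follows that $\lambda>d$ if $\zeta<(4-d)/2$, but this inequality is known from expansions and simulations. Exact results concern solvable one-dimensional models outside the Manna class \cite{Dandekar,GLS}. For activated random walk, hyperuniformity is a conjecture of Levine and Silvestri \cite{LS}, and recent work controls the density on an interval to leading order \cite{JJM}.

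In this Letter we prove hyperuniformity in its standard sense,
\begin{equation}
\ell^d\sigma^2(\ell)\to0\qquad(\ell\to\infty),
\end{equation}
for the Oslo model \cite{Oslo} on hierarchical lattices of the kind introduced by Dyson \cite{Dyson}. These include the hierarchical versions of the square and cubic lattices.

The lattice is a tree of height $n$, with leaves at level $0$. A vertex at level $s\ge1$ has $b\ge2$ children. A vertex at level $s$ is joined to its parent by $k_s=g^s$ parallel edges, where $g\ge1$ is an integer. The parent of the root is a sink. A \emph{box} of level $s$ consists of a level-$s$ vertex and its descendants. Its volume is its number of leaves, $\ell^d=b^s$, and the dimension $d$ is fixed by giving it the Euclidean conductance $k_s=\ell^{d-2}$. Thus $(b,g)=(4,1)$ and $(8,2)$ correspond to $d=2$ and $d=3$. We assume $d<4$, that is,
\begin{equation}
\gamma\equiv g/\sqrt b<1 .
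\end{equation}

A vertex $x$ that has toppled $i$ times is active if it holds more than $\deg x-1+\xi_x(i)$ particles. The $\xi_x(i)$ are independent, equal to $1$ with probability $p\in(0,1)$ and to $0$ otherwise. An active vertex topples, sending one particle along each of its edges. We prepare absorbing states in two ways:\\
1) \textbf{Slow driving.} Starting from the empty lattice, we repeatedly add $k_n$ particles at the root and let the system relax. After finitely many additions the law of the absorbing state no longer changes. This is the self-organized critical state.\\
2) \textbf{Random initial state} ($g=1$, so $d=2$). As in Ref.~\cite{HL}, particles are placed at random and the system relaxes once. Each leaf receives an independent Poisson number of particles with mean $\rho$.

Let $N_s$ be the number of particles in a box of level $s$ in the absorbing state. Our results hold for all $b$, $g$ and $p$ as above.

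\medskip\noindent\textbf{Theorem 1.} \emph{There are a constant $\rho_c$ and a sequence $\epsilon_s\to0$ such that, in the slowly driven state,}
\begin{equation}
\av{(N_s-\rho_cb^s)^2}\le\epsilon_sb^s\qquad\text{for all }n\ge s .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For random initial states, the mean number of particles lost to the sink, per leaf, tends to zero as $n\to\infty$ if and only if $\rho\le\rho_c$. For $\rho\le\rho_c$,}
\begin{equation}
b^{-s}\av{(N_s-\rho_cb^s)^2}\to0\quad\text{whenever}\quad s\to\infty,\quad n-s\to\infty,\quad(\rho_c-\rho)^2b^s\to0 .
\end{equation}

In particular, at $\rho=\rho_c$ the dynamics reduce the initial variance $\rho_cb^s$ to $o(b^s)$. We shall first treat an isolated box, and then a box inside a large system. Below, $C$ and $c$ are positive constants depending only on $b$, $g$ and $p$. We write $\mu_s=b^{s/2}$ for the Poisson scale, so that $k_s=\gamma^s\mu_s$.

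We begin with an exact recursion. Take an initially empty box with top vertex $v$ at level $s$, and suppose that the parent of $v$ has toppled $j$ times. For the whole tree, $j$ is the number of additions. Extend $\xi_x(i)$ to all $i\in\Z$. An integer function $u$ on the box is \emph{stable} if formally toppling each $x$ exactly $u_x$ times leaves no active vertex. The minimum of two stable functions is stable. The actual toppling numbers form the least nonnegative stable function, by the abelian and least action properties \cite{Dhar,FLP}.

Without the sign constraint there is still a least stable function $u(j)$, and it lies within a bounded distance of $j$. It is therefore the physical one for large $j$. Minimality implies that every vertex $x$ holds between $0$ and $\deg x$ particles, and that the restriction of $u(j)$ to a smaller box is the least stable function of that box.

Let $S_s(j)=k_s[j-u_v(j)]$ be the content of the box. If $v$ has toppled $i$ times, the box can hold at most
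\begin{equation}
Y_s(i)=\deg v-1+\xi_v(i)+\sum_{a=1}^bS^a_{s-1}(i)
\end{equation}
particles, where the $S^a_{s-1}$ are independent copies of $S_{s-1}$, one for each child (the sum is absent for $s=0$). Now $u_v(j)$ is the least $i$ with $k_s(j-i)\le Y_s(i)$, so
\begin{equation}
S_s(j)=\max\{k_st:\ t\in\Z,\ k_st\le Y_s(j-t)\}.\label{rec}
\end{equation}
By induction, $S_s$ is a bounded, nonnegative, stationary sequence. It is nondecreasing in the $\xi$'s, and $S_s(j)$ involves only those $\xi_x(i)$ with $i$ at bounded distance from $j$. Replacing $t$ by $t-1$ in Eq.~\eqref{rec} gives
\begin{equation}
S_s(j+1)\le S_s(j)+k_s .\label{lip}
\end{equation}

To obtain a closed induction we study a larger family of observables. Let $\mathcal C_s$ consist of the stationary sequences
\begin{equation}
X(h)=\max_{j\in\Z}\,[S_s(j+h)-\phi(j)],
\end{equation}
where $\phi:\Z\to\Z\cup\{\infty\}$ is deterministic, bounded below, and finite somewhere. The sequence $S_s$ belongs to $\mathcal C_s$. Define $\mathcal C_s'$ in the same way with $Y_s$ in place of $S_s$. These families have two closure properties.

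First, $Z\in\mathcal C'_s$ depends on $b+1$ independent inputs: the sequence $\xi_v$, which we label $a=0$, and the $b$ child boxes. Let $Z^a(h)$ be obtained by freezing all inputs except input $a$, and shifting only that one by $h$. The frozen inputs can be absorbed into $\phi$, so $Z^a\in\mathcal C_{s-1}$ for $a\ge1$. The sequence $Z^0$ is confined to an interval of length one.

Second, for every $X\in\mathcal C_s$ there is a $Z\in\mathcal C'_s$ such that, for all integers $h$ and $y$,
\begin{equation}
X(h)\ge k_sy\iff Z(h-y)\ge k_sy .\label{shear}
\end{equation}
Indeed, the left side says that $k_st\le Y_s(j+h-t)$ and $k_st-\phi(j)\ge k_sy$ for some $j$ and $t$. Put $t=y+r$ and $j=i+r$. The condition becomes the right side, with $Z$ built from $\tilde\phi(i)=\min\{k_sr:k_sr\ge\phi(i+r)\}$. This shear is a form of the statistical tilt symmetry of depinning \cite{NF}. It shows that $X(0)$ and $Z(0)$ have the same law once both are rounded down to multiples of $k_s$.

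These properties already exclude fluctuations above the Poisson scale. Let $\|X\|$ be the least $B$ such that $\av{e^{\theta(X(0)-\av{X(0)})}}\le e^{\theta^2B^2/2}$ for all real $\theta$. This quantity obeys the triangle inequality, and by Hoeffding's lemma it is at most half the range. Put $B_s=\sup_{\mathcal C_s}\|X\|$. Reveal the inputs of $Z\in\mathcal C'_s$ one at a time. Each martingale increment is an average of centered variables $Z^a(0)$, so Jensen's inequality gives $\|Z\|^2\le bB_{s-1}^2+1/4$. The two roundings give $\|X\|\le\|Z\|+k_s$. Hence $B_s\le\sqrt b\,B_{s-1}+2k_s$, and since $\gamma<1$,
\begin{equation}
\|X\|\le C\mu_s\qquad\text{for all }X\in\mathcal C_s\cup\mathcal C_s' .\label{subg}
\end{equation}

We now come to the main step, which is to show that
\begin{equation}
\kappa_s\equiv b^{-s}\sup_{X\in\mathcal C_s}\Var X(0)\to0 .\label{main}
\end{equation}
For a positive integer $H$, we follow the variance together with the variance of a time average:
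\begin{equation}
V(X)=\Var X(0),\qquad\bar V(X)=\Var\Big[\frac1H\sum_{h=1}^HX(h)\Big],\qquad q_s(w)=\sup_{X\in\mathcal C_s}[V(X)+w\bar V(X)].
\end{equation}
Averaging over a symmetry to improve on the Efron--Stein inequality \cite{ES} is an idea from the theory of superconcentration \cite{BKS,Chatterjee}. Here it enters through four estimates.

\medskip\noindent(i) \emph{Combining boxes.} For $Z\in\mathcal C_s'$ and $0\le w\le1$,
\begin{equation}
V(Z)+w\bar V(Z)\le b\,q_{s-1}(w)+\tfrac12 .\label{sum}
\end{equation}
To see this, write $Z(0)-\av{Z(0)}=\sum_AZ_A$ for the orthogonal (Hoeffding) decomposition over nonempty sets $A$ of inputs \cite{ES}. The shift preserves the law of each input separately. The components of the time average are therefore the time averages $\bar Z_A$, and $\av{\bar Z_A^2}\le\av{Z_A^2}$. Using this bound for $|A|\ge2$, we get
\begin{equation}
V(Z)+w\bar V(Z)\le\sum_A|A|\av{Z_A^2}+w\sum_a\av{\bar Z_{\{a\}}^2}.
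\end{equation}
The first sum equals $\sum_a\av{V(Z^a)}$, where the average is over the frozen inputs. The shift of $Z_{\{a\}}$ by $h$ is the average of $Z^a(h)$ over those inputs, minus a constant. Jensen's inequality thus gives $\av{\bar Z_{\{a\}}^2}\le\av{\bar V(Z^a)}$. Each child now contributes at most $q_{s-1}(w)$, and the input $a=0$ at most $1/2$.

\medskip\noindent(ii) \emph{The shear barely changes long time averages.} For $X$ and $Z$ related by Eq.~\eqref{shear},
\begin{equation}
\sqrt{V(X)}\le\sqrt{V(Z)}+k_s,\qquad\sqrt{\bar V(X)}\le\sqrt{\bar V(Z)}+k_s+\frac{Cb^s}{k_sH}.\label{avg}
\end{equation}
The first inequality, and the term $k_s$ in the second, come from the two roundings. For the remaining term, let $I_y(i)$ be the indicator of $Z(i)\ge k_sy$, and put $y_0=\lfloor\av{Z(0)}/k_s\rfloor$. By Eq.~\eqref{shear},
\begin{equation}
\sum_{h=1}^H\Big(\Big\lfloor\frac{X(h)}{k_s}\Big\rfloor-\Big\lfloor\frac{Z(h-y_0)}{k_s}\Big\rfloor\Big)=\sum_{y\in\Z}\sum_{h=1}^H[I_y(h-y)-I_y(h-y_0)].
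\end{equation}
The inner sum telescopes to $|y-y_0|$ differences of the form $\pm[I_y(i)-I_y(i+H)]$. Its standard deviation is at most $2|y-y_0|\sqrt{\Var I_y}$. Equation~\eqref{subg} gives $\Var I_y\le Ce^{-c\gamma^{2s}(y-y_0)^2}$. The total standard deviation is therefore at most $C\gamma^{-2s}=Cb^s/k_s^2$, and we multiply by $k_s/H$.

\medskip\noindent(iii) \emph{A fixed box has short memory.} For fixed $m$,
\begin{equation}
\sup_{X\in\mathcal C_m}\bar V(X)\to0\qquad(H\to\infty).\label{mem}
\end{equation}
Normalize $\min\phi=0$. Then $X$ takes values in the fixed finite range of integers from $0$ to $\max S_m$, so it suffices to treat the indicator of each event $X(h)\ge x$. The event $X(0)\ge x$ is the union of the events $S_m(j)\ge x+\phi(j)$. Discard those of probability zero. The others have probability at least some $\pi_0>0$, and they depend on the $\xi$'s in windows of some length $r$, with $\pi_0$ and $r$ independent of $\phi$.

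Fix an integer $K$. If at least $K$ events remain, then $\lfloor K/r\rfloor$ of them are independent, and the indicator has variance at most $(1-\pi_0)^{\lfloor K/r\rfloor}$. Otherwise its autocovariance vanishes for all but $2rK^2$ lags, and its time average has variance at most $2rK^2/H$. Let $H\to\infty$ and then $K\to\infty$.

\medskip\noindent(iv) \emph{Poisson-size fluctuations have long memory.} Let $\kappa>0$, and suppose that $X\in\mathcal C_n$ has $V(X)\ge\kappa b^n/2$. For $H=\lceil M\gamma^{-n}\rceil$ with $M$ larger than a constant,
\begin{equation}
\bar V(X)\ge c\,\kappa^{5/2}b^n/M .\label{low}
\end{equation}
For $h\ge0$, the difference $\Delta=X(h)-X(0)$ has mean zero, and Eq.~\eqref{lip} gives $\Delta\le k_nh$. Hence $\av{|\Delta|}\le2k_nh$. By H\"older's inequality and Eq.~\eqref{subg},
\begin{equation}
\av{\Delta^2}\le\av{|\Delta|}^{2/3}\av{\Delta^4}^{1/3}\le C(\gamma^nh)^{2/3}b^n .
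\end{equation}
The covariance of $X(0)$ and $X(h)$ is therefore at least $\kappa b^n/4$ for $|h|\le c\kappa^{3/2}\gamma^{-n}$. At every other lag it is nonnegative, because increasing functions of independent variables are positively correlated \cite{Harris}. Summing the covariances gives Eq.~\eqref{low}.

\medskip
To prove Eq.~\eqref{main}, fix $m$ and $M$, take $n>m$, and set $H=\lceil M\gamma^{-n}\rceil$. At a level $s\le n$, the last term in Eq.~\eqref{avg} is at most $C\mu_s\gamma^{n-s}/M$. We square Eq.~\eqref{avg}, using Eq.~\eqref{subg} for the cross terms containing $k_s$, and $(x+y)^2\le(1+\eta)x^2+(1+1/\eta)y^2$ with $\eta=\gamma^{n-s}$ for the rest. This gives
\begin{align}
V(X)&\le V(Z)+C\gamma^sb^s,\\
\bar V(X)&\le(1+\gamma^{n-s})\bar V(Z)+C\gamma^sb^s+C\gamma^{n-s}b^s/M^2 .
\end{align}
Choose $w_m=1$ and $w_s=w_{s-1}/(1+\gamma^{n-s})$, so that $w_n\ge w_*\equiv e^{-1/(1-\gamma)}$. Together with Eq.~\eqref{sum}, we have
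\begin{equation}
b^{-s}q_s(w_s)\le b^{-(s-1)}q_{s-1}(w_{s-1})+C\gamma^s+C\gamma^{n-s}/M^2 .
\end{equation}
Sum over $m<s\le n$ and let $n\to\infty$. Since $H\to\infty$, Eq.~\eqref{mem} shows that $b^{-m}q_m(1)\to\kappa_m$. Thus
\begin{equation}
\limsup_{n\to\infty}b^{-n}q_n(w_*)\le\kappa_m+C\gamma^m+C/M^2 .
\end{equation}
Suppose that $\kappa=\limsup_s\kappa_s$, which is finite by Eq.~\eqref{subg}, were positive. By Eq.~\eqref{low}, the left side is at least $\kappa+c\kappa^{5/2}/M$. Letting $m\to\infty$ leaves $c\kappa^{5/2}/M\le C/M^2$, which is false for large $M$. This proves Eq.~\eqref{main}.

We next identify the critical density. Let $\tau^i$ shift all the $\xi$'s of a box by $i$. If $u_v(j)=0$, then $v$ holds $k_sj-\sum_aS^a_{s-1}(0)$ particles. This number lies between $0$ and $\deg v\le(b+1)k_s$, so $u_v(j)=0$ for at most $D=b+2$ values of $j$. By stationarity, for any $f\ge0$,
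\begin{equation}
\av{f(\tau^{u_v(j)}\xi)}=\sum_{i\in\Z}\av{f(\xi)\,\mathbf 1[u_v(j-i)=0]}\le D\av{f(\xi)}.\label{dens}
\end{equation}
In words, the joint law of the child boxes, as seen from $u_v(j)$, is at most $D$ times the law of independent isolated boxes. Applying this to the absolute deviation of their total content gives
\begin{equation}
|\av{S_s}-b\av{S_{s-1}}|\le D\sqrt{b\Var S_{s-1}}+(b+1)k_s=o(\mu_s).
\end{equation}
Hence $\rho_c=\lim_sb^{-s}\av{S_s}$ exists, and $\av{S_s}=\rho_cb^s+o(\mu_s)$. Equations~\eqref{subg} and \eqref{main} then yield
\begin{equation}
\av{(S_s-\rho_cb^s)^2}=o(b^s),\qquad\Pr(|S_s-\rho_cb^s|\ge t\mu_s)\le Ce^{-ct}.\label{iso}
\end{equation}
This is Theorem 1 for $n=s$.

We now bring in random initial states, so that both preparations can be treated together. Let $P_v$ be the initial content of the box below $v$. From here on, $u_v(j)$ and $N_v(j)=P_v+k_s[j-u_v(j)]$ denote the toppling number of $v$ and the final content when the parent topples $j$ times. For slow driving, $P_v=0$ and $N_v=S_s$, and we put $\delta=0$. For random initial states we take $j\ge0$, impose $u\ge0$, and put $\delta=\rho_c-\rho$. In both cases $u_v(j)$ is nondecreasing, so $N_v$ obeys Eq.~\eqref{lip}.

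When $g=1$, the initial particles can be removed by a change of variables. Toppling each $x$ exactly $\sum_yP_y$ times, with $y$ running over the path from $v$ to $x$, empties the box. This only shifts the sequences $\xi_x$. So, conditionally on the initial particles, the least stable function \emph{without} the sign constraint yields a final configuration with the same law as in an initially empty box. Call its content $\hat S_v(j)$. The constraint can only increase $u$, so
\begin{equation}
N_v(j)\le\hat S_v(j),\qquad\text{where $\hat S_v$ has the law of $S_s$.}\label{upper}
\end{equation}

We claim that in both preparations, for $\delta\ge0$, $t\ge1$ and every $j$,
\begin{equation}
\Pr\big(|N_v(j)-\rho_cb^s|\ge C\delta b^s+t\mu_s\big)\le Ce^{-ct}.\label{tail}
\end{equation}
Only the lower tail for random initial states remains to be shown. Put $J=\lceil2\delta b^s+t\mu_s\rceil$. Let $\hat u$ be the unconstrained solution for $j+J$ topplings of the parent, and $\hat N_y$ its content in the box below $y$. Then $\hat u_x=j+J-\sum_y(\hat N_y-P_y)$, with the sum over the path from $v$ to $x$.

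If $y$ lies $i$ levels below $v$, iterating Eq.~\eqref{dens} bounds the law of $\hat N_y$ by $D^i$ times that of $S_{s-i}$. By Eq.~\eqref{iso} and the Poisson tail bound, the inequalities
\begin{equation}
\hat N_y-P_y\le\delta b^{s-i}+(1-b^{-1/4})\,b^{-i/4}\,t\mu_s
\end{equation}
hold for all $y$ simultaneously, except with probability $\sum_i(bD)^iCe^{-ctb^{i/4}}\le Ce^{-ct}$. When they hold, $\hat u\ge0$. Since $\hat u$ is also stable for $j$ topplings of the parent, $u_v(j)\le\hat u_v$. Therefore $N_v(j)\ge\hat S_v(j+J)-J$, and Eq.~\eqref{tail} follows from Eq.~\eqref{iso}.

This proves the first part of Theorem 2. At $\rho=\rho_c$, Eq.~\eqref{tail} at the root bounds the mean loss by $C\mu_n$, and the loss is monotone in $\rho$. For $\rho>\rho_c$, Eq.~\eqref{upper} shows that the mean loss per leaf is at least $\rho-\rho_c-o(1)$.

Last, we consider a box inside a large system. Here the toppling number of its parent is random, and is correlated with the box. We shall show that this cannot make a rare event typical. Fix $s$ with $\delta\mu_s\le1$, and divide the possible toppling numbers into \emph{cells}, intervals of $\lceil\gamma^{-s}\rceil$ integers. Let $\mathcal B\subset\Z$. Suppose that, for a level-$s$ vertex $v$ and every cell $I$,
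\begin{equation}
\Pr\big(N_v(j)\in\mathcal B\text{ for some }j\in I\big)\le e^{-\Lambda}.\label{hyp}
\end{equation}
Then, uniformly in $n\ge s$,
\begin{equation}
\Pr(N_s\in\mathcal B)\le Ce^{-c\Lambda^{1/3}}.\label{transfer}
\end{equation}

We may assume that $\Lambda$ is large. For $v$ at level $s+i$, count the level-$s$ boxes below $v$ whose content is in $\mathcal B$. Let $R_v(I)$ be the maximum of this count over parent toppling numbers $j\in I$, and put $G_i=\sup_I\av{e^{R_v(I)}}-1$. Then $G_0\le2e^{-\Lambda}$.

We have $u_v(j)=j+[P_v-N_v(j)]/k_{s+i}$. Apply Eq.~\eqref{tail} at the two ends of $I$, together with the Poisson tail bound and the monotonicity of $u_v$. Except with probability $Ce^{-ct}$, all the $u_v(j)$ with $j\in I$ then lie in a deterministic collection of at most $Ctb^i$ cells. On the exceptional event we use $R_v\le b^i$. Otherwise we sum over these cells, for each of which the children are independent. Taking $t=C(b^i+\Lambda)$ gives
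\begin{equation}
G_i\le C\Lambda b^{2i}\big[(1+G_{i-1})^b-1\big]+e^{-\Lambda}.
\end{equation}
Let $i_0=\lfloor\Lambda^{1/3}\rfloor$. As long as $G_{i-1}\le1$, the bracket is at most $2^bG_{i-1}$. Hence $G_i\le2e^{-\Lambda}(C\Lambda b^{2i_0})^i\le e^{-\Lambda/2}$ for $i\le i_0$. For larger $i$ we use
\begin{equation}
\ln(1+G_i)\le b\ln(1+G_{i-1})+\ln(C\Lambda b^{2i}).
\end{equation}
Dividing by $b^i$ and summing shows that, for every $i$,
\begin{equation}
b^{-i}\ln(1+G_i)\le e^{-\Lambda/2}+Cb^{-i_0}(i_0+\ln\Lambda).
\end{equation}
All level-$s$ boxes have the same law. By Jensen's inequality, the left side at $i=n-s$ therefore bounds $\Pr(N_s\in\mathcal B)$. This proves Eq.~\eqref{transfer}.

Both theorems now follow from three facts about $F=(N_s-\rho_cb^s)/\mu_s$, along any sequence of parameters that they allow.

First, $\av{F^4}$ is bounded. By Eq.~\eqref{lip}, the values of $N_v$ on a cell lie between its values at the two ends, up to an error $\mu_s$. Equation~\eqref{tail} thus gives Eq.~\eqref{hyp} for the event $|F|\ge t$, with $\Lambda=ct-C$. Then Eq.~\eqref{transfer} bounds all moments.

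Second, $\Pr(F\ge\epsilon)\to0$ for every $\epsilon>0$. Cover a cell by $O(1/\epsilon)$ intervals on each of which, by Eq.~\eqref{lip}, $N_v$ exceeds its initial value by at most $\epsilon\mu_s/2$. Applying Eqs.~\eqref{upper} and \eqref{iso} at the left ends gives Eq.~\eqref{hyp} with $\Lambda\to\infty$.

Third, $\liminf\av F\ge0$. The vertices above level $s$ hold at most $Cb^{n-s}k_s$ particles in total, so symmetry gives $\av{N_s}\ge b^{s-n}\av{N_n}-Ck_s$. For slow driving, $\av{N_n}=\rho_cb^n+o(\mu_n)$, and hence $\av F\ge-o(1)$ uniformly in $n\ge s$. For random initial states, Eq.~\eqref{tail} at the root gives $\av F\ge-C\delta\mu_s-Cb^{-(n-s)/2}-C\gamma^s$.

The first two facts give $\av{\max(F,0)}\to0$. The third then gives $\av{|F|}\to0$, and the bounded fourth moment gives $\av{F^2}\to0$. This completes the proof of Theorems 1 and 2.

We conclude with the origin of the dimension four and the limits of the argument. A Poisson-size excess in a box takes at least $\mu_s/k_s=\ell^{(4-d)/2}$ topplings of its parent to build up. For $d<4$ this time diverges, whereas each small box forgets its state in a finite time. The long memory must then come from interactions between boxes, and Eq.~\eqref{sum} shows that such interactions lower the variance. This is a nonperturbative form of Larkin's instability \cite{Larkin}.

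The proof yields $\sigma^2(\ell)=o(\ell^{-d})$, but not a power $\lambda>d$. Theorem 2 is restricted to $g=1$: for $g>1$ the content of each box is conserved modulo $k_s$, so random initial states leave a frozen disorder that we have not treated. Finally, Eq.~\eqref{shear} uses the fact that a box exchanges particles through a single vertex. On the square and cubic lattices this fails, and there we have no proof.

\end{document}
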